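\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sq}{\mathrm{Irr}^{\square}_{\rho}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hd}{\mathfrak{hd}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nab}{\mathbin{\nabla}}
\newcommand{\ul}{\underline}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}

\begin{document}
\title[Commutativity of derivatives]{Sequences of derivatives for $p$-adic general linear groups: exact criteria for commutativity}
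\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible smooth representation of a general linear group over a non-Archimedean local field. Chan proved that the derivatives attached to the segments of a multisegment minimal to $\pi$ can be taken in any order. We give a necessary and sufficient condition for a sequence of derivatives to have this property, and we allow arbitrary $\square$-irreducible representations in place of segments. For $r$ segments, the condition can be read from at most $2r+1$ highest derivative multisegments. We also extend Chan's subsequent and commutativity theorems to all $\square$-irreducible representations, and prove a converse: a multisegment is minimal to $\pi$ exactly when its derivatives commute at every representation with the same highest derivative multisegment as $\pi$.
\end{abstract}
\maketitle

\part{Introduction and preliminaries}

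\section{Introduction}

\subsection{Derivatives and minimal sequences}

Write $G_n=\mathrm{GL}_n(F)$, where $F$ is a non-Archimedean local field. Representations are smooth and complex, $\times$ is normalized parabolic induction, and $\nu=|\det|_F$. We fix an irreducible cuspidal representation $\rho$. Let $\Irr_\rho$ be the set of irreducible representations of the groups $G_n$, $n\geq 0$, whose cuspidal support consists of twists $\nu^c\rho$ with $c\in\mathbb Z$.

A representation $\sigma\in\Irr_\rho$ is {\it $\square$-irreducible} if $\sigma\times\sigma$ is irreducible. The set $\Sq$ of such representations contains the essentially square-integrable, Speh and ladder representations in $\Irr_\rho$. For $\sigma\in\Sq$ and $\tau\in\Irr_\rho$, the product $\tau\times\sigma$ has a unique irreducible submodule $I_\sigma(\tau)$, and the {\it integral} $I_\sigma$ is injective on $\Irr_\rho$ \cite{KKKO15,LM18}. The {\it derivative} $D_\sigma(\pi)$ is $\tau$ if $\pi\cong I_\sigma(\tau)$, and is $0$ if there is no such $\tau$.

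For a segment $\Delta=[a,b]$, let $\St(\Delta)$ be the irreducible quotient of $\nu^a\rho\times\dots\times\nu^b\rho$, and put $D_\Delta=D_{\St(\Delta)}$. We write $[a,b]<[a',b']$ if $a<a'\leq b+1\leq b'$, and then call the two segments {\it linked}. Replacing two linked segments of a multisegment by their union and intersection lowers it in the Zelevinsky ordering $\leq_Z$, and these moves generate that ordering. A labelling $\fn=\{\Delta_1,\dots,\Delta_r\}$ is {\it ascending} if $\Delta_i<\Delta_j$ implies $i<j$. For any such labelling one sets
\[ D_{\fn}=D_{\Delta_r}\circ\dots\circ D_{\Delta_1}. \]
The multisegment $\fn$ is {\it minimal} to $\pi$ if $D_\fn(\pi)\neq0$ and no $\fm<_Z\fn$ satisfies $D_\fm(\pi)\cong D_\fn(\pi)$. Minimal multisegments give canonical constructions of simple quotients of Bernstein--Zelevinsky derivatives \cite{ChI,ChII}. Our starting point is the following result.

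\begin{theorem}\cite[Theorems 1.3 and 1.4]{ChIII}\label{thm chan}
Let $\fn$ be minimal to $\pi\in\Irr_\rho$ and let $\fn'$ be a submultisegment of $\fn$. Then $\fn'$ is minimal to $\pi$, $\fn-\fn'$ is minimal to $D_{\fn'}(\pi)$, and $D_{\fn-\fn'}\circ D_{\fn'}(\pi)\cong D_\fn(\pi)$.
\end{theorem}

We say that $\sigma_1,\dots,\sigma_r\in\Sq$ (repetitions allowed) {\it commute at $\pi$} if the $r!$ compositions of $D_{\sigma_1},\dots,D_{\sigma_r}$ all send $\pi$ to the same non-zero representation. A multisegment $\fn$ {\it commutes at $\pi$} if the representations $\St(\Delta)$, $\Delta\in\fn$, do. By Theorem \ref{thm chan}, minimality is sufficient for this. It is not necessary (Example \ref{ex two}), and it is defined only for segments.

\subsection{Main results}

For $X,Y\in\Irr_\rho$, let $\Lambda(X,Y)\in\mathbb Z$ be the degree of the $R$-matrix $X\times Y\to Y\times X$ of Kang--Kashiwara--Kim--Oh (see Section \ref{s degrees}). Given $\sigma_1,\dots,\sigma_r\in\Sq$, abbreviate $D_i=D_{\sigma_i}$, $I_i=I_{\sigma_i}$ and $\ul r=\{1,\dots,r\}$. For $S=\{i_1<\dots<i_k\}\subset\ul r$, put
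\[ D_S=D_{i_k}\circ\dots\circ D_{i_1},\qquad \pi_S=D_S(\pi). \]
We write $S+j$ and $S-j$ for adding and deleting an element.

\begin{theorem}[see Section \ref{s general}]\label{thm general}
Let $\pi\in\Irr_\rho$ and $\sigma_1,\dots,\sigma_r\in\Sq$, with $\pi_{\ul r}\neq0$. The following are equivalent:
\begin{enumerate}
\item $\sigma_1,\dots,\sigma_r$ commute at $\pi$;
\item $D_{\ul r\setminus S}\circ D_S(\pi)\cong\pi_{\ul r}$ for every $S\subset\ul r$;
\item for every $S\subset\ul r$, we have $\pi_S\neq0$ and
\[ \sum_{j\in S}\Lambda(\sigma_j,\pi_{S-j})=\sum_{j\in S}\Lambda(\sigma_j,\pi). \]
\end{enumerate}
\end{theorem}

Condition (2) is the isomorphism in Theorem \ref{thm chan}, so this determines exactly when that isomorphism holds for all $\fn'$. No fixed list of fewer than $\binom{r}{\lfloor r/2\rfloor}$ orderings can detect commutativity (Example \ref{ex test}). For segments there is nevertheless a short criterion.

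The {\it highest derivative multisegment} $\hd(\pi)$ of \cite{ChI} is characterized as follows: the number of its segments $[a,y]$ with $y\geq b$ is the largest integer $k=\varepsilon_{[a,b]}(\pi)$ with $D_{[a,b]}^k(\pi)\neq0$. As in \cite{ChIII}, put
\[ |\eta|_{[a,b]}(\fm)=\#\{[x,y]\in\fm: a\leq x\leq b\leq y\},\qquad |\eta|_\Delta(\pi)=|\eta|_\Delta(\hd(\pi)). \]
Call $\fm$ {\it $\Delta$-neutral} at $\pi$ if $D_\fm(\pi)\neq0$ and
\[ |\eta|_\Delta(D_\fm(\pi))=|\eta|_\Delta(\pi)-|\eta|_\Delta(\fm). \]

\begin{theorem}[see Section \ref{s segments}]\label{thm segments}
Let $\pi\in\Irr_\rho$ and let $\fn$ be any multisegment with $D_\fn(\pi)\neq0$. For $\Delta\in\fn$, let $\fn_\Delta$ be the submultisegment of all $\Delta'\in\fn$ such that $\Delta'$ is linked to $\Delta$ and $\{\Delta'\}$ is $\Delta$-neutral at $\pi$. Then $\fn$ commutes at $\pi$ if and only if
\begin{enumerate}
\item[(i)] for all linked $\Delta,\Delta'\in\fn$, either $\Delta'\in\fn_\Delta$ or $\Delta\in\fn_{\Delta'}$; and
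\item[(ii)] for all $\Delta\in\fn$, the multisegment $\fn_\Delta$ is $\Delta$-neutral at $\pi$.
\end{enumerate}
\end{theorem}

Only the highest derivative multisegments of $\pi$, $D_\Delta(\pi)$ and $D_{\fn_\Delta}(\pi)$ occur here. They can be computed by the algorithms of \cite{CP25}.

We next extend minimality beyond segments. Call $(\sigma_1,\dots,\sigma_r)$ {\it tight} to $\pi$ if $\pi_{\ul r}\neq0$ and
\begin{equation}\label{eq tight}
\Lambda(\sigma_j,\pi_{\ul{j-1}})=\Lambda(\sigma_j,\pi)-\sum_{i<j}\Lambda(\sigma_j,\sigma_i)\qquad(1\leq j\leq r).
\end{equation}

\begin{theorem}[see Section \ref{s tight}]\label{thm tight}
Let $\sigma_1,\dots,\sigma_r\in\Sq$ form a sequence tight to $\pi$. Then they commute at $\pi$. For all disjoint $S,T\subset\ul r$, the subsequence $(\sigma_i)_{i\in T}$ is tight to $\pi_S$.
\end{theorem}

\begin{theorem}[see Section \ref{s minimal}]\label{thm converse}
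Let $\pi\in\Irr_\rho$ and $\fh=\hd(\pi)$. Let $\fn=\{\Delta_1,\dots,\Delta_r\}$ be labelled in an ascending order. The following are equivalent:
\begin{enumerate}
\item $\fn$ is minimal to $\pi$;
\item $(\St(\Delta_1),\dots,\St(\Delta_r))$ is tight to $\pi$;
\item $\fn$ commutes at every $\pi'\in\Irr_\rho$ with $\hd(\pi')=\fh$;
\item $\fn$ commutes at the product $\pi_\fh$ of essentially Speh representations defined in Section \ref{ss converse}.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm chan} is a special case of Theorem \ref{thm tight}, and minimality is the weakest condition on $(\fn,\hd(\pi))$ that forces commutativity. Our proofs do not use Theorem \ref{thm chan}.

Finally, for two linked segments we decide when any two rearrangements of a word in their derivatives agree at $\pi$ (Theorem \ref{thm words}). In particular, with no hypothesis on $\pi$,
\[ D_\Delta^m\circ D_{\Delta'}^{m+n}\circ D_\Delta^n(\pi)\cong D_{\Delta'}^n\circ D_\Delta^{m+n}\circ D_{\Delta'}^m(\pi). \]

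\subsection{Discussions on methods and earlier work}

Two integrals commute at $\tau$ exactly when a certain intertwining operator has irreducible image. The grading on quiver Hecke algebras converts this into the equality case of an inequality for $\Lambda$. We transfer the inequality to derivatives by a duality, and then study the cube formed by the $\pi_S$.

The closest earlier work is \cite{ChIII}, which already uses $\eta$-invariants to prove commutativity. The properties of $\Lambda$ that we need come from \cite{KKKO15,KKKO18}, including a positivity result of McNamara \cite{Mc17}. The duality in Section \ref{s derivatives} is a concrete form of the rigidity of the localized categories of Kashiwara--Kim--Oh--Park \cite{KKOP21,KKOP23}; we prove what we use. Condition \eqref{eq tight} resembles the normal sequences of Kashiwara--Kim \cite{KK19}. There $\Lambda(\sigma_j,\cdot)$ is additive along the integrals applied before $I_j$, and here along those applied after it. For cuspidal $\sigma_i$, the derivatives are crystal operators, and Section \ref{s linked} generalizes Stembridge's local relations \cite{St03}. The associativity of socles is studied in \cite{AL23,LM22}, and the commutation of a right derivative with a left integral in \cite{Ch22}. We do not address the conjectures on Jacquet modules in \cite{ChIII}.

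\subsection{Organization}

Section \ref{s degrees} collects known facts. Sections \ref{s integrals} to \ref{s derivatives} treat two operators and relate $\Lambda$ to $|\eta|$. Sections \ref{s tight} and \ref{s general} treat arbitrary sequences in $\Sq$. Sections \ref{s linked} to \ref{s minimal} contain the results for segments.

\section{Degrees of $R$-matrices}\label{s degrees}

The finite length representations with constituents in $\Irr_\rho$ form a monoidal category under $\times$. It is equivalent to the category of finite-dimensional nilpotent modules over the complex quiver Hecke algebras of type $A_\infty$, under convolution $\circ$; see \cite[Section 4]{Gu21} and the references there. We identify the two categories.

Let $(X,Y)$ be the symmetric biadditive form on cuspidal supports for which $(\nu^c\rho,\nu^e\rho)$ is $2$, $-1$ or $0$ according as $|c-e|$ is $0$, $1$ or larger. For irreducible $X,Y$, one has the integers \cite[Section 3]{KKKO18}
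\[ \Lambda(X,Y),\qquad \tL(X,Y)=\tfrac12\bigl(\Lambda(X,Y)+(X,Y)\bigr),\qquad \dd(X,Y)=\tfrac12\bigl(\Lambda(X,Y)+\Lambda(Y,X)\bigr)\geq0. \]

In the following list $X,Y,Z,W\in\Irr_\rho$ and $A\in\Sq$. The facts are in \cite[Section 3]{KKKO15} and \cite[Sections 3.1, 3.2 and Theorem 4.1.1]{KKKO18}.

\begin{enumerate}
\item[(R1)] If $X$ or $Y$ is in $\Sq$, then $X\times Y$ has a unique irreducible quotient $X\nab Y$. It occurs with multiplicity one, and is the unique irreducible submodule of $Y\times X$. Thus $I_A(X)=A\nab X$.
\item[(R2)] If $\dd(X,Y)=0$, then $X\times Y\cong Y\times X$. The product $A\times X$ is irreducible if and only if $\dd(A,X)=0$.
\item[(R3)] If $Z$ is a subquotient of $X\times Y$, then $\Lambda(W,Z)\leq\Lambda(W,X)+\Lambda(W,Y)$. Equality holds if $X\times Y$ is irreducible.
\item[(R4)] If $Z$ is a subquotient of $A\times X$, then $\Lambda(A,Z)\leq\Lambda(A,X)$, with equality if and only if $Z\cong A\nab X$.
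\item[(R5)] For non-zero maps $U\to Y\times Z$ and $X\times Y\to V$, the composition $X\times U\to X\times Y\times Z\to V\times Z$ is non-zero.
\end{enumerate}

Give each irreducible module its self-dual grading. Grade $X\times Y$ as $q^{(X,Y)/2}X\circ Y$, where $q$ is the degree shift. Then the graded dual of $X\times Y$ is $Y\times X$. A composition factor $q^kZ$ is said to {\it sit in degree $k$}. We use two further facts, \cite[Lemma 3.1.4]{KKKO18} and McNamara's result \cite[Theorem 4.2.1]{KKKO18}.

\begin{enumerate}
\item[(R6)] In (R1), the maps $X\times Y\twoheadrightarrow X\nab Y$ and $X\nab Y\hookrightarrow Y\times X$ both have degree $\frac12\Lambda(X,Y)$. So $X\nab Y$ sits in degree $-\frac12\Lambda(X,Y)$ in $X\times Y$, and in degree $\frac12\Lambda(X,Y)$ in $Y\times X$.
\item[(R7)] If a finite-dimensional graded module has an irreducible head sitting in degree $k$, then its other composition factors sit in degrees greater than $k$.
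\end{enumerate}

Each statement has a valid {\it mirror image}, in which all products and the arguments of $\Lambda$ are reversed. We refer to it by the same label.

\begin{lemma}\label{lem irreducible}
Let $X=A\nab X'$ with $A\in\Sq$ and $X'\in\Irr_\rho$. If $Y\in\Irr_\rho$, $\dd(X,Y)=0$ and $X'\times Y$ is irreducible, then $X\times Y$ is irreducible.
\end{lemma}

\begin{proof}
The module $X\times Y\cong Y\times X$ is a quotient of $A\times(X'\times Y)$ and a submodule of $(Y\times X')\times A$. By (R1), its head and its socle are both $A\nab(X'\times Y)$, which has multiplicity one.
\end{proof}

\part{Representation-theoretic aspects}

\section{Two integral basic case}\label{s integrals}

\subsection{Two inequalities}

\begin{proposition}\label{prop integrals}
Let $A,B\in\Sq$ and $\tau\in\Irr_\rho$. Then
\begin{align}
\Lambda(A,\tau)+\Lambda(B,\tau)&\leq\Lambda(A,I_B\tau)+\Lambda(B,I_A\tau),\label{eq I1}\\
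\Lambda(A,I_BI_A\tau)&\leq\Lambda(A,I_B\tau).\label{eq I2}
\end{align}
In each of these, equality holds if and only if $I_AI_B\tau\cong I_BI_A\tau$.
\end{proposition}

\begin{proof}
By (R5) and (R6), the composition
\[ f:B\times I_A\tau\hookrightarrow B\times\tau\times A\twoheadrightarrow I_B\tau\times A \]
is non-zero of degree $\frac12(\Lambda(A,\tau)+\Lambda(B,\tau))$. By (R1), its image $M$ has head $I_BI_A\tau$ and socle $I_AI_B\tau$, each of multiplicity one. So these two are isomorphic if and only if $M$ is irreducible.

Grade $M$ as a quotient of $B\times I_A\tau$. Its head sits in degree $-\frac12\Lambda(B,I_A\tau)$, and its socle in degree $\frac12\Lambda(A,I_B\tau)-\deg f$. By (R7), the first number is at most the second, with equality exactly when $M$ is irreducible. This proves the assertions on \eqref{eq I1}.

Since $I_BI_A\tau$ is a subquotient of $I_B\tau\times A$, and hence of $A\times I_B\tau$, the assertions on \eqref{eq I2} follow from (R4).
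\end{proof}

The last step follows an argument in the proof of \cite[Proposition 3.22]{KKOP21}.

\subsection{Jumps}

\begin{definition}
For $A,B\in\Sq$ and $\pi\in\Irr_\rho$ with $D_A\pi\neq0$, define the {\it jump}
\[ \delta(A,B;\pi)=\tL(B,D_A\pi)-\tL(B,\pi)+\tL(B,A)\in\mathbb Z. \]
\end{definition}

Jumps telescope. If $X_k=D_{A_k}X_{k-1}\neq0$ for $1\leq k\leq m$, then
\begin{equation}\label{eq telescope}
\sum_{k=1}^m\delta(A_k,B;X_{k-1})=\tL(B,X_m)-\tL(B,X_0)+\sum_{k=1}^m\tL(B,A_k).
\end{equation}
Since $(\cdot,\cdot)$ is biadditive, $\tL$ may be replaced by $\frac12\Lambda$ in both formulas.

\begin{lemma}\label{lem jump}
Let $A,B\in\Sq$ and $\pi\in\Irr_\rho$.
\begin{enumerate}
\item If $D_A\pi\neq0$, then $0\leq\delta(A,B;\pi)\leq\dd(A,B)$.
\item If $D_BD_A\pi\neq0$ and $\delta(A,B;\pi)=0$, then $A,B$ commute at $\pi$.
\item If $\dd(A,B)=0$, then $D_AD_B=D_BD_A$ and $\Lambda(B,I_A\pi)=\Lambda(B,\pi)+\Lambda(B,A)$.
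\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (1) is (R3). For the upper bound, put $\tau=D_A\pi$. By \eqref{eq I1} and (R3),
\[ \Lambda(B,\tau)-\Lambda(B,\pi)\leq\Lambda(A,I_B\tau)-\Lambda(A,\tau)\leq\Lambda(A,B). \]
For (2), put $\tau=D_BD_A\pi$. The hypothesis and (R4) give the equality in
\[ \Lambda(B,\tau)+\Lambda(B,A)=\Lambda(B,I_AI_B\tau)\leq\Lambda(B,I_A\tau)\leq\Lambda(B,\tau)+\Lambda(B,A), \]
and the inequalities are \eqref{eq I2} and (R3). The equality case of \eqref{eq I2} gives $I_BI_A\tau\cong\pi$. Part (3) follows from (1) and (2).
\end{proof}

\section{$\eta$-invariants as degrees}

The next proposition translates between \cite{ChIII} and \cite{KKKO18}. Related computations, phrased with poles of intertwining operators, are in \cite{Dr25}.

\begin{proposition}\label{prop eta}
For every segment $\Delta$ and every $\pi\in\Irr_\rho$, we have $\tL(\St(\Delta),\pi)=|\eta|_\Delta(\pi)$.
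\end{proposition}

\begin{proof}
Write $\Delta=[a,b]$, so that $|\eta|_\Delta(\pi)=\sum_{c=a}^b\varepsilon_{[c,b]}(\pi)$.

Suppose first that $|\eta|_\Delta(\pi)=0$. Let $\mathrm{Res}$ be the right adjoint of convolution for the pair of cuspidal supports of $\St(\Delta)$ and $\pi$. The geometric lemma filters $\mathrm{Res}(\St(\Delta)\circ\pi)$, and one layer is $\St(\Delta)\boxtimes\pi$ with no degree shift. The other layers come from the restrictions $\St([a,c-1])\boxtimes\St([c,b])$ of $\St(\Delta)$, with $a\leq c\leq b$. If such a layer is non-zero, then $\pi$ is a quotient of some $M\times M'$, where $M$ is irreducible with cuspidal support $[c,b]$. By the Langlands classification, $M$ is a quotient of a product with first factor $\St([c',b])$, where $c\leq c'\leq b$. Then $D_{[c',b]}\pi\neq0$, contrary to assumption.

So $\mathrm{Res}$ sends $\St(\Delta)\circ\pi$, and therefore its head, to the self-dual module $\St(\Delta)\boxtimes\pi$. As $\mathrm{Res}$ commutes with duality, this head is self-dual. By (R6), $\tL(\St(\Delta),\pi)=0$.

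Next, $\tL(\St(\Delta),\St([c,b]))=1$ for $a\leq c\leq b$. Indeed the two segments are unlinked, so by (R2)
\[ \tL(\St(\Delta),\St([c,b]))+\tL(\St([c,b]),\St(\Delta))=(\St(\Delta),\St([c,b])). \]
For $c=a$ the right side is $2$. For $c>a$ it is $1$, and the second term on the left vanishes by the first part of the proof.

In general, let $\mathfrak p=\sum_{c=a}^b\varepsilon_{[c,b]}(\pi)\cdot[c,b]$. Then $D_{\mathfrak p}\pi\neq0$ by \cite[Lemma 10.1]{ChIII}. The operators $D_{[c,b]}$ commute with one another, so the maximality of each $\varepsilon_{[c,b]}(\pi)$ gives $|\eta|_\Delta(D_{\mathfrak p}\pi)=0$. Apply \eqref{eq telescope} to $D_{\mathfrak p}$ with $B=\St(\Delta)$. All jumps vanish by Lemma \ref{lem jump}(1). Hence $\tL(\St(\Delta),\pi)$ is the number of segments in $\mathfrak p$.
\end{proof}

\begin{corollary}\label{cor linked}
If $\Delta,\Delta'$ are linked, then $\dd(\St(\Delta),\St(\Delta'))=1$.
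\end{corollary}

\begin{proof}
We have $\dd(\St(\Delta),\St(\Delta'))=|\eta|_\Delta(\{\Delta'\})+|\eta|_{\Delta'}(\{\Delta\})-(\St(\Delta),\St(\Delta'))$. For $\Delta<\Delta'$, this is $1+0-0$ if the segments meet, and $0+0+1$ otherwise.
\end{proof}

\section{Two derivative basic case}\label{s derivatives}

Fix a finite interval $J\subset\mathbb Z$. Let $\Irr_J\subset\Irr_\rho$ consist of the representations whose cuspidal support involves only $\nu^c\rho$ with $c\in J$. In applications, $J$ is chosen large enough for the finitely many representations at hand.

\subsection{Central representations}

Call $C\in\Irr_J$ {\it central} if $\nu^c\rho\times C$ is irreducible for all $c\in J$.

\begin{lemma}\label{lem central}
Let $C$ be central and $X\in\Irr_J$.
\begin{enumerate}
\item $\Lambda(X,C)=-\Lambda(C,X)$, and this is an additive function of the cuspidal support of $X$.
\item $X\times C$ is irreducible. In particular $C\in\Sq$, the map $X\mapsto X\times C$ is injective, and products of central representations are central.
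\item $I_A(X\times C)\cong I_A(X)\times C$ for all $\square$-irreducible $A\in\Irr_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R3), $\Lambda(X,C)\leq\sum\Lambda(\nu^c\rho,C)$ and $\Lambda(C,X)\leq\sum\Lambda(C,\nu^c\rho)$, with sums over the cuspidal support of $X$. The right sides add up to $0$, and the left sides to $2\dd(X,C)\geq0$. So both are equalities, which proves (1). For (2), write $X=\nu^c\rho\nab X'$ and apply Lemma \ref{lem irreducible} inductively. For (3), note that $I_A(X)\times C$ is an irreducible quotient of $A\times X\times C$.
\end{proof}

\subsection{Derivatives as integrals on the other side}

\begin{lemma}\label{lem dual}
Let $A\in\Irr_J$ be $\square$-irreducible. There exist a central $C=C_A$ and a $\square$-irreducible $A^*\in\Irr_J$ such that, for all $Z\in\Irr_J$,
\[ Z\nab A^*\cong D_A(Z\times C),\qquad \Lambda(Z,A^*)=\Lambda(A,Z)+\Lambda(Z,C). \]
\end{lemma}

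\begin{proof}
Start with $X=A$. As long as $X\times\nu^c\rho$ is reducible for some $c\in J$, replace $X$ by $X\nab\nu^c\rho$. This does not increase any of the numbers $\varepsilon_{[e,e]}(X)=\tL(\nu^e\rho,X)$. For $e\neq c$ this is (R3), and for $e=c$ it is the strict inequality in (R4). So the number of segments of $\hd(X)$ stays bounded, and hence so does their total length. Since $D_{\hd(X)}X$ is the highest derivative of $X$ \cite[Theorem 1.3]{ChI}, this total length is the number of segments in the Zelevinsky parameter of $X$ \cite[Theorem 8.1]{Ze80}. Those segments lie in $J$, so the process stops. It ends at a central $C$ which is a quotient of a product with first factor $A$. Thus $C=A\nab A^*$ for some $A^*\in\Irr_J$.

Let $p:Z\times A^*\to W$ be a non-zero map with $W$ irreducible. By (R5), the composition
\[ Z\times C\hookrightarrow Z\times A^*\times A\longrightarrow W\times A \]
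is non-zero. Hence $W\cong D_A(Z\times C)$. The composition lies in a one-dimensional space by (R1), so $p$ is unique up to a scalar. Therefore $Z\times A^*$ has irreducible head $W$, and $p$ is homogeneous. Computing the degree of the composition in two ways by (R6) gives
\[ \Lambda(A,A^*)+2\deg p=\Lambda(Z,C)+\Lambda(A,W). \]
By (R3) and (R4), $\Lambda(A,W)=\Lambda(A,Z)+\Lambda(A,C)$ and $\Lambda(A,C)=\Lambda(A,A^*)$. So
\begin{equation}\label{eq degp}
2\deg p=\Lambda(A,Z)+\Lambda(Z,C).
\end{equation}

For $Z=A^*$, the right side is $\Lambda(A,C)+\Lambda(A^*,C)=\Lambda(C,C)=0$ by Lemma \ref{lem central}(1). Thus $A^*\times A^*$ has an irreducible head sitting in degree $0$. Any other factor would sit in positive degree by (R7), which is impossible since $A^*\times A^*$ is self-dual. Hence $A^*\in\Sq$. Now (R6) identifies the left side of \eqref{eq degp} with $\Lambda(Z,A^*)$.
\end{proof}

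\subsection{Commutativity for two derivatives}

\begin{proposition}\label{prop derivatives}
Let $A,B\in\Sq$ and $\pi\in\Irr_\rho$, with $D_A\pi\neq0$ and $D_B\pi\neq0$. Then
\begin{equation}\label{eq D1}
\Lambda(A,\pi)+\Lambda(B,\pi)\leq\Lambda(A,D_B\pi)+\Lambda(B,D_A\pi),
\end{equation}
or equivalently $\dd(A,B)\leq\delta(A,B;\pi)+\delta(B,A;\pi)$. If also $D_BD_A\pi\neq0$, then
\begin{equation}\label{eq D2}
\Lambda(A,D_BD_A\pi)\leq\Lambda(A,D_B\pi),
\end{equation}
and in each of \eqref{eq D1} and \eqref{eq D2}, equality holds if and only if $A,B$ commute at $\pi$.
\end{proposition}

\begin{proof}
Put $L_AZ=Z\nab A^*$ and $L_BZ=Z\nab B^*$. We apply the mirror image of Proposition \ref{prop integrals} to these operators at $\pi$. By Lemmas \ref{lem central} and \ref{lem dual}, $L_B\pi=D_B\pi\times C_B$ and
\begin{multline*}
\Lambda(L_B\pi,A^*)-\Lambda(\pi,A^*)=\Lambda(A,D_B\pi)-\Lambda(A,\pi)\\
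+\bigl[\Lambda(A,C_B)-\Lambda(B,C_A)+\Lambda(C_B,C_A)\bigr].
\end{multline*}
The bracket changes sign when $A$ and $B$ are exchanged. So the mirror image of \eqref{eq I1} is exactly \eqref{eq D1}.

Now let $\tau=D_BD_A\pi\neq0$ and $C=C_A\times C_B$. Then
\[ L_BL_A\pi=\tau\times C,\qquad L_AL_B\pi=D_A(D_B\pi\times C). \]
By (R4), the mirror image of \eqref{eq I2} reads $\Lambda(L_BL_A\pi,A^*)\leq\Lambda(L_AL_B\pi,A^*)$. The two representations have the same cuspidal support. So by Lemma \ref{lem dual} and (R4), this says $\Lambda(A,\tau\times C)\leq\Lambda(A,D_B\pi\times C)$, which is \eqref{eq D2}.

In both cases equality means $L_BL_A\pi\cong L_AL_B\pi$. This is equivalent to $I_A\tau\times C\cong D_B\pi\times C$, and hence to $D_AD_B\pi\cong\tau$.
\end{proof}

\section{Subsequent property of tight sequences}\label{s tight}

Fix $\sigma_1,\dots,\sigma_r\in\Sq$. Write $\delta_{ij}(X)=\delta(\sigma_i,\sigma_j;X)$ and $\dd_{ij}=\dd(\sigma_i,\sigma_j)$. A subset $S\subset\ul r$ is said to commute at $\pi$ if $(\sigma_i)_{i\in S}$ does. In that case, cancelling the last derivatives by integrals shows that every subset $T\subset S$ commutes at $\pi$. Moreover $S\setminus T$ commutes at $\pi_T$.

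\subsection{Three derivative basic case}

\begin{proposition}\label{prop constant}
Suppose that $S$ commutes at $\pi$. For distinct $i,j\in S$ and $T\subset S-i-j$,
\[ \delta_{ij}(\pi_T)=\delta_{ij}(\pi),\qquad \delta_{ij}(\pi)+\delta_{ji}(\pi)=\dd_{ij}. \]
Consequently the numbers $\omega_{ij}=\Lambda(\sigma_j,D_i\pi)-\Lambda(\sigma_j,\pi)$ satisfy $\omega_{ij}=-\omega_{ji}$, and
\begin{equation}\label{eq linear}
\Lambda(\sigma_j,\pi_T)=\Lambda(\sigma_j,\pi)+\sum_{i\in T}\omega_{ij}\qquad(j\in S,\ T\subset S-j).
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop derivatives} gives $\delta_{ij}(\pi_T)+\delta_{ji}(\pi_T)=\dd_{ij}$ for all $T\subset S-i-j$. Let $i,j,k\in S\setminus T$ be distinct. By \eqref{eq telescope},
\[ t_j:=\delta_{ij}(\pi_{T+k})-\delta_{ij}(\pi_T)=\delta_{kj}(\pi_{T+i})-\delta_{kj}(\pi_T). \]
Define $t_i$ and $t_k$ in the same way. The first sentence gives $t_i+t_j=t_j+t_k=t_k+t_i=0$. Hence $t_j=0$, and induction on $|T|$ completes the proof.
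\end{proof}

\subsection{Commutativity and tightness}

\begin{proposition}\label{prop tight}
The sequence $(\sigma_1,\dots,\sigma_r)$ is tight to $\pi$ if and only if it commutes at $\pi$ and $\delta_{ij}(\pi)=0$ for all $i<j$.
\end{proposition}

\begin{proof}
Jumps are non-negative. So by \eqref{eq telescope}, tightness means
\begin{equation}\label{eq tight2}
\pi_{\ul r}\neq0\quad\text{and}\quad\delta_{ij}(\pi_{\ul{i-1}})=0\ \text{ for all }i<j.
\end{equation}
The if direction now follows from Proposition \ref{prop constant}.

Conversely, suppose that the sequence is tight. By induction, $\ul{r-1}$ commutes at $\pi$. Apply $D_1,\dots,D_{r-1}$ to $\pi$ in an arbitrary order. By \eqref{eq telescope}, the sum of the jumps $\delta_{ir}$ met on the way does not depend on the order. It is therefore $0$, and each of these jumps is $0$. By Lemma \ref{lem jump}(2), $D_r$ can be moved from the last place to any earlier place without changing the result. Thus $\ul r$ commutes at $\pi$. Proposition \ref{prop constant} and \eqref{eq tight2} then give $\delta_{ij}(\pi)=0$ for $i<j$.
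\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tight}]
By Proposition \ref{prop tight}, $\ul r$ commutes at $\pi$. So $T$ commutes at $\pi_S$, and $\delta_{ij}(\pi_S)=\delta_{ij}(\pi)=0$ for $i<j$ in $T$. Apply Proposition \ref{prop tight} again.
\end{proof}

\section{General form of commutativity}\label{s general}

\begin{lemma}\label{lem obstruction}
Let $S\subset\ul r$ with $|S|\geq3$ and $\pi_S\neq0$. Suppose that every proper subset of $S$ commutes at $\pi$, but $S$ does not. Then there are integers $g_j$, $j\in S$, such that
\[ \delta_{ij}(\pi_{S-i-j})=\delta_{ij}(\pi)+g_j\qquad(i\in S-j) \]
and
\[ \sum_{j\in S}\bigl(\Lambda(\sigma_j,\pi_{S-j})-\Lambda(\sigma_j,\pi)\bigr)=2\sum_{j\in S}g_j>0. \]
\end{lemma}

\begin{proof}
Put $2g_j=\Lambda(\sigma_j,\pi_{S-j})-\Lambda(\sigma_j,\pi)-\sum_{i\in S-j}\omega_{ij}$. The first identity follows from \eqref{eq linear} for the commuting set $S-i$. The second follows from $\omega_{ij}=-\omega_{ji}$.

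Since $\delta_{ij}(\pi)+\delta_{ji}(\pi)=\dd_{ij}$, inequality \eqref{eq D1} at $\pi_{S-i-j}$ says that $g_i+g_j\geq0$. Suppose that $\sum_jg_j\leq0$. Then $g_i+g_j=0$ for all $i\neq j$. Take $j=\max S$, so that $D_jD_i\pi_{S-i-j}=\pi_S\neq0$. The equality case of \eqref{eq D1} gives $D_i\pi_{S-i}\cong\pi_S$ for every $i\in S-j$. As all proper subsets commute, so does $S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
Condition (1) clearly implies (2), and it implies (3) by Proposition \ref{prop constant}. Assume (3), and suppose that $S$ is a smallest subset that does not commute at $\pi$. Proposition \ref{prop derivatives} excludes $|S|=2$, and Lemma \ref{lem obstruction} excludes $|S|\geq3$. So (3) implies (1).

It remains to deduce (1) from (2), which we do by induction on $r$. All $\pi_S$ are non-zero by (2), and it suffices to prove
\begin{equation}\label{eq edge}
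D_j\pi_S\cong\pi_{S+j}\qquad(j\notin S).
\end{equation}
The subsets containing $1$ give (2) for $\sigma_2,\dots,\sigma_r$ at $D_1\pi$. The subsets not containing $r$ give, after cancelling $D_r$, condition (2) for $\sigma_1,\dots,\sigma_{r-1}$ at $\pi$. By induction, \eqref{eq edge} holds if $1\in S$ or $r\notin S+j$. It holds for $j=r$ by definition. It holds for $j=1$, since by (2) the operator $D_{\ul r\setminus(S+1)}$ sends both sides to $\pi_{\ul r}$.

We are left with $1\notin S$, $r\in S$ and $1<j<r$. Put $X=\pi_{S-r}$ and $Y=\pi_{S\cup\{1,j\}}$. The cases already proved give
\[ D_rX=\pi_S=I_1I_jY,\qquad D_rD_jX=\pi_{S+j}=I_1Y. \]
Inequality \eqref{eq D2} at $X$ gives $\Lambda(\sigma_j,\pi_{S+j})\leq\Lambda(\sigma_j,\pi_S)$. Inequality \eqref{eq I2} at $Y$ gives the reverse inequality. So \eqref{eq D2} is an equality, and $\sigma_j,\sigma_r$ commute at $X$. This is \eqref{eq edge}.
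\end{proof}

\part{Combinatorial aspects}

\section{Two linked segments}\label{s linked}

\subsection{An integer controlling commutativity}

Let $A,B\in\Sq$ with $\dd(A,B)=1$. By Corollary \ref{cor linked}, two linked segments give such a pair. Put $P=A\nab B$ and $Q=B\nab A$.

We first recall the standard structure of $A\times B$ (cf. \cite[Section 3.2]{KKKO18}). It is reducible, so $P\not\cong Q$. For a composition factor $Z$, (R4) gives $\Lambda(A,Z)\leq\Lambda(A,B)$ and $\Lambda(Z,A)\leq\Lambda(B,A)$. The gaps are even, and they vanish only for $Z=P$ and $Z=Q$ respectively. As $\dd(A,Z)\geq0$, we obtain an exact sequence
\[ 0\to Q\to A\times B\to P\to0 \]
and $\dd(A,P)=\dd(A,Q)=0$. By symmetry $\dd(B,P)=\dd(B,Q)=0$. Then (R3) and Lemma \ref{lem irreducible} show that $\dd(P,Q)=0$ and $P,Q\in\Sq$. We also have
\begin{equation}\label{eq AP}
\Lambda(A,P)=\Lambda(A,B),\qquad\Lambda(A,Q)=-\Lambda(B,A)=\Lambda(A,B)-2.
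\end{equation}

For $X\in\Irr_\rho$, define
\[ \kappa(X)=\kappa_{A,B}(X)=\tfrac12\bigl(\Lambda(Q,X)-\Lambda(P,X)\bigr)\in\mathbb Z. \]
It is additive on irreducible products, and $\kappa_{B,A}=-\kappa_{A,B}$. By \eqref{eq AP}, $\kappa(A)=1$, and so $\kappa(B)=-1$. By Lemma \ref{lem jump}(3), $\kappa(I_\sigma X)=\kappa(X)+\kappa(\sigma)$ for $\sigma\in\{A,B,P,Q\}$. In particular $\kappa(P)=\kappa(Q)=0$.

\begin{proposition}\label{prop kappa}
Let $\pi\in\Irr_\rho$.
\begin{enumerate}
\item $\Lambda(A,\pi)+\Lambda(B,\pi)=\max\{\Lambda(P,\pi),\Lambda(Q,\pi)\}$.
\item If $D_A\pi\neq0$, then $\delta(A,B;\pi)=0$ if and only if $\kappa(\pi)>0$.
\item $D_BD_A\pi$ is $D_Q\pi$ if $\kappa(\pi)>0$, and is $D_P\pi$ if $\kappa(\pi)\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=I_AI_B\pi$. By (R4) and (R6), the surjection $f:A\times B\times\pi\to Z$ has $2\deg f=\Lambda(B,\pi)+\Lambda(A,Z)$.

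If $f$ vanishes on $Q\times\pi$, then $Z=I_P\pi$ and $2\deg f=\Lambda(A,B)+\Lambda(P,\pi)$. Here $\Lambda(A,Z)=\Lambda(A,\pi)+\Lambda(A,B)$ by Lemma \ref{lem jump}(3) and \eqref{eq AP}. So $\Lambda(P,\pi)=\Lambda(A,\pi)+\Lambda(B,\pi)$.

Otherwise $Z=I_Q\pi$ and $\Lambda(B,A)+2\deg f=\Lambda(Q,\pi)$. Here $\Lambda(A,Z)=\Lambda(A,\pi)-\Lambda(B,A)$. So $\Lambda(Q,\pi)=\Lambda(A,\pi)+\Lambda(B,\pi)$. Together with (R3), the two cases prove (1).

Rewrite (1) as $\Lambda(A,X)+\Lambda(B,X)=\Lambda(Q,X)+2\max\{0,-\kappa(X)\}$. Subtract the case $X=\pi$ from the case $X=D_A\pi$, and use $\Lambda(Q,A)=\Lambda(B,A)$. This gives
\[ \delta(A,B;\pi)=\max\{0,1-\kappa(\pi)\}-\max\{0,-\kappa(\pi)\}, \]
which proves (2).

The two values of $\Lambda(A,Z)=\Lambda(A,I_B\pi)$ above show that $Z=I_P\pi$ exactly when $\delta(B,A;I_B\pi)=0$. By (2) for the pair $(B,A)$, this means $\kappa(\pi)\leq0$. Since $I_AI_B$, $I_P$ and $I_Q$ preserve $\kappa$, (3) follows.
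\end{proof}

\subsection{Words in two derivatives}

To a word $w$ in $D_A,D_B$ and to $\pi\in\Irr_\rho$, attach a walk on $\mathbb Z$. It starts at $\kappa(\pi)$, and steps down for each $D_A$ and up for each $D_B$, in the order of application. Let $n(w,\pi)$ be the number of steps whose two ends are both at most $0$.

\begin{theorem}\label{thm words}
Let $w'$ be a rearrangement of $w$. If $n(w,\pi)=n(w',\pi)$, then $w(\pi)\cong w'(\pi)$. The converse holds if $w(\pi)\neq0$. In particular:
\begin{enumerate}
\item if $D_BD_A\pi\neq0$, then $A,B$ commute at $\pi$ if and only if $\kappa(\pi)\neq0$;
\item $D_A^mD_B^{m+n}D_A^n=D_B^nD_A^{m+n}D_B^m$ for all $m,n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two adjacent distinct letters traverse an edge of $\mathbb Z$ and return. By Proposition \ref{prop kappa}(3) for $(A,B)$ and $(B,A)$, they act as $D_P$ if both ends of the edge are at most $0$, and as $D_Q$ otherwise. The operators $D_P,D_Q$ preserve $\kappa$, and commute with each other and with $D_A,D_B$. Removing such pairs repeatedly gives
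\[ w(\pi)=D_P^pD_Q^{p'}w_0(\pi),\qquad 2p=n(w,\pi)-n(w_0,\pi), \]
where $w_0$ is a power of one letter. Both $w_0$ and $p+p'$ are unchanged by rearranging $w$. This proves the first assertion. By \eqref{eq AP} and Lemma \ref{lem jump}(3), non-zero results with different $p$ have different values of $\Lambda(A,\cdot)$, which proves the converse. Statement (1) is a special case. In (2), both walks traverse each edge between $\kappa(\pi)-n$ and $\kappa(\pi)+m$ exactly twice.
\end{proof}

In the next two examples, $A=\rho$ and $B=\nu\rho$.

\begin{example}\label{ex two}
Here $P=\St([0,1])$. The irreducible representations $P\times B$ and $P\times Q$ both have highest derivative multisegment $\{[0,1],[1,1]\}$. Their values of $\kappa$ are $-1$ and $0$. So $\{[0,0],[1,1]\}$ commutes at the first and not at the second. By Proposition \ref{prop kappa}(3), it is minimal to neither. Thus $\hd(\pi)$ alone does not decide commutativity.
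\end{example}

\begin{example}\label{ex test}
Let $\emptyset\neq S\subsetneq\ul r$. Take $\sigma_i=A$ for $i\in S$ and $\sigma_i=B$ otherwise. Let $\pi=A^{\times(|S|-1)}\times C_{\sigma_1}\times\dots\times C_{\sigma_r}$. By Lemmas \ref{lem central} and \ref{lem dual}, every ordering gives a non-zero result, and $\kappa(\pi)=|S|-1$. The walk goes below $0$ exactly when the ordering begins with the elements of $S$. Those orderings give one representation, and all the others give a second one. So a list of orderings that detects commutativity for all $\sigma_i$ and $\pi$ must contain, for each $S$, an ordering beginning with $S$. It has at least $\binom{r}{\lfloor r/2\rfloor}$ members.
\end{example}

\subsection{Intermediate segments}

Let $\Delta=[a,b]<\Delta'=[a',b']$, and take $A=\St(\Delta)$, $B=\St(\Delta')$. Then $P=\St(\Delta\cup\Delta')\times\St(\Delta\cap\Delta')$ \cite{Ze80}, so $D_P=D_{\Delta\cup\Delta'}D_{\Delta\cap\Delta'}$ by (R1). An empty segment is ignored throughout. From now on we write $\Delta$ for $\St(\Delta)$ in $\delta$ and $\kappa$. Put
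\[ N(\Delta,\Delta';\pi)=\#\{[x,y]\in\hd(\pi):a\leq x<a',\ b\leq y<b'\}. \]
This counts the intermediate segments of \cite{ChII,ChIII}. A direct count, followed by Propositions \ref{prop eta} and \ref{prop kappa}(1), gives
\begin{equation}\label{eq N}
N(\Delta,\Delta';\pi)=\bigl(|\eta|_\Delta+|\eta|_{\Delta'}-|\eta|_{\Delta\cup\Delta'}-|\eta|_{\Delta\cap\Delta'}\bigr)(\pi)=\max\{0,\kappa_{\Delta,\Delta'}(\pi)\}.
\end{equation}
Hence, if $D_\Delta\pi\neq0$,
\begin{equation}\label{eq box}
\delta(\Delta,\Delta';\pi)=0\iff N(\Delta,\Delta';\pi)>0.
\end{equation}

\section{Commutativity for arbitrary multisegments}\label{s segments}

Label $\fn=\{\Delta_1,\dots,\Delta_r\}$ in an ascending order, and put $\sigma_i=\St(\Delta_i)$. Write $i\to j$ if $\Delta_i,\Delta_j$ are linked, $D_i\pi\neq0$ and $\delta_{ij}(\pi)=0$. By Proposition \ref{prop kappa}(2), this implies $\kappa_{\Delta_i,\Delta_j}(\pi)>0$. So $i\to j$ and $j\to i$ cannot both hold.

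Let $S_j=\{i:i\to j\}$. By Proposition \ref{prop eta}, $S_j$ indexes $\fn_{\Delta_j}$. By \eqref{eq telescope}, condition (ii) of Theorem \ref{thm segments} says that, for each $j$, all jumps $\delta_{ij}$ met in computing $D_{S_j}\pi$ are zero.

\begin{lemma}\label{lem triple}
There are no indices $k<j<m$ with $k\to j$, $m\to j$ and $m\to k$.
\end{lemma}

\begin{proof}
Such indices would give $\Delta_k<\Delta_j<\Delta_m$ and $\Delta_k<\Delta_m$. By the definition of $N$ and \eqref{eq box}, $N(\Delta_k,\Delta_m;\pi)\geq N(\Delta_k,\Delta_j;\pi)>0$. Hence $k\to m$, which contradicts $m\to k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm segments}]
If $\fn$ commutes at $\pi$, then (i) and (ii) follow from Proposition \ref{prop constant} and Corollary \ref{cor linked}. Conversely, assume (i) and (ii).

\smallskip\noindent{\bf Step 1:} We may assume that every composition of derivatives $D_i$ with distinct indices is non-zero at $\pi$.

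Indeed, by Lemma \ref{lem dual} this holds at $\pi\times C$, where $C=C_{\sigma_1}\times\dots\times C_{\sigma_r}$. By Lemma \ref{lem central} and (R3), multiplying by $C$ preserves non-zero derivatives and their jumps. Every linked pair already carries an arrow by (i), so the arrows are unchanged, and (i) and (ii) hold at $\pi\times C$. If $\fn$ commutes at $\pi\times C$, then every composition of $I_1,\dots,I_r$ sends $D_\fn\pi\times C$ to $\pi\times C$. It then sends $D_\fn\pi$ to $\pi$.

\smallskip\noindent{\bf Step 2:} Call $S\subset\ul r$ an {\it obstruction} if $S$ does not commute at $\pi$ but its proper subsets do. By (i) and Lemma \ref{lem jump}, an obstruction has at least three elements. Lemma \ref{lem obstruction} provides $j\in S$ with $g_j\geq1$, and we call such $j$ a {\it center} of $S$. For $i\in S-j$, Lemma \ref{lem jump}(1) gives $\delta_{ij}(\pi)+g_j\leq\dd_{ij}\leq1$. Therefore
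\begin{equation}\label{eq center}
i\to j\quad\text{and}\quad\delta_{ij}(\pi_{S-i-j})=1\qquad\text{for all }i\in S-j.
\end{equation}

\smallskip\noindent{\bf Step 3:} Suppose that $\fn$ does not commute at $\pi$. Let $m$ be least such that $\ul m$ does not commute at $\pi$. Every obstruction in $\ul m$ contains $m$. Among these obstructions, choose $S$ with a center $j$ as large as possible. Put $W=S_j\cap\ul m$.

We claim that $W$ commutes at $\pi$. Otherwise $W$ contains an obstruction $S'$, with a center $k$. Then $k,m\in S_j$, so $k\to j$ and $m\to j$. In particular $j<m$, and $k<j$ by the choice of $j$. Applying \eqref{eq center} to $S'$ gives $m\to k$. This contradicts Lemma \ref{lem triple} and proves the claim.

Since $W$ is an initial part of $S_j$, condition (ii) shows that the jumps $\delta_{ij}$ met in computing $D_W\pi$ are zero. By the claim, \eqref{eq telescope} and the non-negativity of jumps, the same holds for every ordering of $W$. Now $S-j\subset W$ by \eqref{eq center}. Pick $i\in S-j$, and order $W$ beginning with $S-i-j$ and then $i$. We get $\delta_{ij}(\pi_{S-i-j})=0$, contrary to \eqref{eq center}.
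\end{proof}

\section{Commutativity and minimality}\label{s minimal}

Call $\fn$ tight to $\pi$ if it satisfies Theorem \ref{thm converse}(2). By Proposition \ref{prop tight}, this means that $\fn$ commutes at $\pi$ and $\delta(\Delta,\Delta';\pi)=0$ for all $\Delta<\Delta'$ in $\fn$. So the choice of ascending order does not matter.

\subsection{Tight multisegments are minimal}

\begin{lemma}\label{lem tight minimal}
If $\fn$ is tight to $\pi$, then $\fn$ is minimal to $\pi$.
\end{lemma}

\begin{proof}
By (R3) and Proposition \ref{prop eta}, $\fm\leq_Z\fn$ implies
\begin{equation}\label{eq hom}
|\eta|_\Gamma(\fm)\leq|\eta|_\Gamma(\fn)\quad\text{for all segments }\Gamma.
\end{equation}
We show, by induction on the number of segments of $\fn$, that \eqref{eq hom} and $D_\fm\pi\cong D_\fn\pi$ force $\fm=\fn$. Note that $\fm$ and $\fn$ have the same cuspidal support, so we may assume $\fn\neq\emptyset$.

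Choose $\Delta=[a,b]\in\fn$ with $b$ largest, and subject to this with $a$ largest. It can be placed last in an ascending order. Apply \eqref{eq telescope} with $B=\St(\Delta)$ to $\fn$, where all jumps vanish, and to $\fm$. This gives
\[ 1\leq|\eta|_\Delta(\fn)=|\eta|_\Delta(\pi)-|\eta|_\Delta(D_\fn\pi)\leq|\eta|_\Delta(\fm). \]
So $\fm$ contains a segment $[x,b]$ with $x\geq a$. If $x>a$, then \eqref{eq hom} fails for $\Gamma=[x,b]$. Hence $\Delta\in\fm$, and it can be placed last there too. Cancel $D_\Delta$ and apply the induction hypothesis to $\fm-\Delta$ and $\fn-\Delta$.
\end{proof}

\subsection{Minimal multisegments are tight}

\begin{lemma}\label{lem minimal tight}
If $\fn$ is minimal to $\pi$, then $\fn$ is tight to $\pi$.
\end{lemma}

\begin{proof}
Intersection-union moves create no new left or right ends. So if $\Delta\in\fn$ has the largest right end, then $D_{\fm+\Delta}=D_\Delta D_\fm$ for every $\fm\leq_Z\fn-\Delta$. It follows that $\fn-\Delta$ is minimal to $\pi$. Similarly, if $\Delta$ has the smallest left end or the smallest right end, then $\fn-\Delta$ is minimal to $D_\Delta\pi$.

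Label the segments $\Delta_i=[a_i,b_i]$ so that $b_1\leq\dots\leq b_r$. We use induction on $r$, and may assume $r\geq2$. Then $\fn-\Delta_r$ is tight to $\pi$, and $\fn-\Delta_1$ is tight to $D_1\pi$. By \eqref{eq tight2}, it remains to show $\delta_{1r}(\pi)=0$. Suppose not. Then $\Delta_1<\Delta_r$, $\delta_{1r}(\pi)=1$ and $N(\Delta_1,\Delta_r;\pi)=0$.

\smallskip\noindent{\bf Case 1:} $a_1\leq a_k$ for all $k$. Since $\fn-\Delta_1$ commutes at $D_1\pi$, Proposition \ref{prop kappa}(3) gives
\[ D_\fn\pi\cong D_{r-1}\cdots D_2D_rD_1\pi\cong D_{r-1}\cdots D_2D_{\Delta_1\cup\Delta_r}D_{\Delta_1\cap\Delta_r}\pi. \]
The last order is ascending, because $\Delta_1\cap\Delta_r$ has the smallest right end and $\Delta_1\cup\Delta_r$ contains every $\Delta_k$. This contradicts minimality.

\smallskip\noindent{\bf Case 2:} the smallest left end is $a_k<a_1$. Then $1<k<r$ and $\Delta_1\subset\Delta_k$. By induction $\fn-\Delta_k$ is tight to $D_k\pi$. Thus $\delta_{1r}(D_k\pi)=0$, and likewise $\delta_{kr}(D_1\pi)=0$. Since $D_1$ and $D_k$ commute, \eqref{eq telescope} gives $\delta_{kr}(\pi)=\delta_{1r}(\pi)=1$. So $\Delta_k<\Delta_r$, and by \eqref{eq box} the function $N=N(\Delta_k,\Delta_r;\cdot)$ satisfies
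\[ N(\pi)=0<N(D_1\pi). \]

Put $\Gamma=\Delta_k\cap\Delta_r=[a_r,b_k]$. The segment $\Delta_1$ is unlinked to $\Delta_k$ and to $\Delta_k\cup\Delta_r$. So \eqref{eq N} gives
\[ N(D_1\pi)-N(\pi)=1-\delta(\Delta_1,\Gamma;\pi)-N(\St(\Delta_1)), \]
where the jump is $0$ if $\Gamma$ is empty. If $b_1=b_k$, then $N(\St(\Delta_1))=1$. If $b_1<b_k$, then $\Delta_1<\Gamma$ and $N(\Delta_1,\Gamma;\pi)\leq N(\Delta_1,\Delta_r;\pi)=0$, so $\delta(\Delta_1,\Gamma;\pi)=1$. Either way $N(D_1\pi)\leq N(\pi)$, a contradiction.
\end{proof}

\subsection{A converse}\label{ss converse}

We use a variant of the construction in \cite[Theorem 2.3]{ChIII}. Let $s$ be the smallest left end in $\fh$. For $[x,y]\in\fh$, let $u_{[x,y]}$ be the unique irreducible quotient of
\[ \St([x,y])\times\St([x-1,y-1])\times\dots\times\St([s,y-x+s]). \]
By \cite[Lemmas 2.1 and 2.2]{ChIII}, this essentially Speh representation is central for $J=[s,y]$, and $\hd(u_{[x,y]})=\{[x,y]\}$.

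Let $\pi_\fh$ be the product of the $u_{[x,y]}$ over $[x,y]\in\fh$. Multiplying in increasing order of $y$, we see from Lemma \ref{lem central} that $\pi_\fh$ is irreducible. By (R3) and Proposition \ref{prop eta}, the functions $|\eta|_\Delta$ are additive on irreducible products. They determine $\hd$, so $\hd(\pi_\fh)=\fh$.

\begin{lemma}\label{lem positive}
If $\Delta=[a,b]<\Delta'=[a',b']$ and $a\geq s$, then $\kappa_{\Delta,\Delta'}(\pi_\fh)\geq0$.
\end{lemma}

\begin{proof}
By additivity, it suffices to treat a factor $u=u_{[x,y]}$. If $b'\leq y$, then $\kappa(u)=0$ by Lemma \ref{lem central}(1). If $b'>y$, put $X=I_{\St(\Delta)}u$. None of $u$, $\St(\Delta)$ and $X$ has $\nu^{b'}\rho$ in its cuspidal support, so $|\eta|_{\Delta'}$ vanishes on all three. Hence $\delta(\Delta,\Delta';X)=0$. By Proposition \ref{prop kappa}(2), $\kappa(u)+1=\kappa(X)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
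Lemmas \ref{lem tight minimal} and \ref{lem minimal tight} show that (1) and (2) are equivalent. By \cite[Theorem 1.5]{ChI}, the multisegment $\hd(\pi)$ determines which $D_\fm\pi$ are non-zero and which of these are isomorphic. So minimality to $\pi$ depends only on $\fh$. With Theorem \ref{thm tight}, this shows that (1) implies (3). Clearly (3) implies (4).

Assume (4), and let $\Delta<\Delta'$ be in $\fn$. Their left ends are at least $s$, since $D_\fn\pi_\fh\neq0$. The pair commutes at $\pi_\fh$, so $\kappa_{\Delta,\Delta'}(\pi_\fh)\neq0$ by Theorem \ref{thm words}(1). By Lemma \ref{lem positive} this number is positive, and hence $\delta(\Delta,\Delta';\pi_\fh)=0$. Thus $\fn$ is tight to $\pi_\fh$. It is therefore minimal to $\pi_\fh$, and so to $\pi$.
\end{proof}

\begin{thebibliography}{KKOP21}

\bibitem[AL23]{AL23} A. Aizenbud and E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I}, arXiv:2103.12027.

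\bibitem[ChI]{ChI} K. Y. Chan, \emph{Construction of simple quotients of Bernstein--Zelevinsky derivatives and highest derivative multisegments I: reduction to combinatorics}, arXiv:2111.13286.

\bibitem[ChII]{ChII} K. Y. Chan, \emph{Construction of simple quotients of Bernstein--Zelevinsky derivatives and highest derivative multisegments II: minimal sequences}, arXiv:2601.00667.

\bibitem[ChIII]{ChIII} K. Y. Chan, \emph{Construction of simple quotients of Bernstein--Zelevinsky derivatives and highest derivative multisegments III: properties of minimal sequences}, arXiv:2601.00674.

\bibitem[Ch22]{Ch22} K. Y. Chan, \emph{Duality for generalized Gan--Gross--Prasad relevant pairs for $p$-adic $\mathrm{GL}_n$}, arXiv:2210.17249.

\bibitem[CP25]{CP25} K. Y. Chan and B. Pattanayak, \emph{Algorithms for parabolic inductions and Jacquet modules in $\mathrm{GL}_n$}, arXiv:2503.00886.

\bibitem[Dr25]{Dr25} J. Droschl, \emph{Poles of intertwining operators in terms of irreducible components of Lusztig's characteristic variety in type A}, arXiv:2508.13817.

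\bibitem[Gu21]{Gu21} M. Gurevich, \emph{Graded Specht modules as Bernstein--Zelevinsky derivatives of the RSK model}, arXiv:2110.11381.

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015), 377--396.

\bibitem[KKKO18]{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018), 349--426; arXiv:1801.05145.

\bibitem[KK19]{KK19} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, arXiv:1811.02237.

\bibitem[KKOP21]{KKOP21} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras}, arXiv:1901.09319.

\bibitem[KKOP23]{KKOP23} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras II}, arXiv:2208.01255.

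\bibitem[LM18]{LM18} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018), 113--190.

\bibitem[LM22]{LM22} E. Lapid and A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II}, arXiv:2111.05162.

\bibitem[Mc17]{Mc17} P. J. McNamara, \emph{Representations of Khovanov--Lauda--Rouquier algebras III: symmetric affine type}, arXiv:1407.7304.

\bibitem[St03]{St03} J. R. Stembridge, \emph{A local characterization of simply-laced crystals}, Trans. Amer. Math. Soc. 355 (2003), 4807--4823.

\bibitem[Ze80]{Ze80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 165--210.

\end{thebibliography}
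\end{document}
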